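\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\db}{\bar\partial}
\newcommand{\mP}{m_{\Psi_r}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mon}{mon}

\begin{document}

\title{The $\bar\partial$-equation on the set of monomial convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raboin showed that the $\db$-equation on a Hilbert space can be solved after restricting the data to a small dense subspace. By a theorem of Lempert, this subspace can be taken to be $\ell_1$. For $1<r\le2$ we find the largest symmetric sequence space that can play this role in $\ell_r$. All smooth closed $(0,1)$-forms on $\ell_r$ become locally exact on a symmetric Banach sequence space $E\subset\ell_r$ if and only if $E$ is contained in the Marcinkiewicz space with symbol $\log(n+1)^{1-1/r}$, which is the set of monomial convergence of the entire functions of bounded type on $\ell_r$. As an application, Raboin's theorem extends to the ranges of all weak Hilbert--Schmidt operators, but to no Schatten class $S_p$ with $p>2$.
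\end{abstract}

\maketitle

\section{Introduction and main results}

In one complex variable the equation $\partial u/\partial\bar z=f$ is solved by writing down an integral, the Cauchy transform of $f$. Doing this in one variable after another gives the Dolbeault--Grothendieck lemma: if $f$ is a smooth $(0,1)$-form on an open subset of $\CC^n$ and $\db f=0$, then
\begin{equation}\label{eq:dbar}
\db u=f
\end{equation}
has a solution near every point. The bounds obtained in this way deteriorate as $n$ grows, and say nothing about infinitely many variables.

On a Banach space the situation is indeed different. Real analytic closed forms are still locally exact \cite{LemI}. But Coeur\'e found a closed $C^1$ form on $\ell_2$ for which \eqref{eq:dbar} has no solution on any open set (see \cite{Maz}), and Patyi \cite{Pat} constructed a Banach space with a $C^\infty$ example. Raboin \cite{Rab} had discovered in 1979 that something can be saved by asking for the solution only on a smaller space. He solved \eqref{eq:dbar}, for forms given on a Hilbert space, on the range of a suitable nuclear operator. Twenty years later Lempert \cite{LemII} solved the equation on balls of $\ell_1$, and Defant and Zerhusen \cite{DZ} extended local solvability to $\mathcal L_1$-spaces. Hence a smooth closed form on $\ell_r$ becomes locally exact on $\ell_1$, and more generally after pulling it back by an operator that factors through an $\mathcal L_1$-space. To our knowledge this is the best published result of Raboin's type. (The $L^2$ theory of \cite{YZ,WYZ} has a different aim: its solutions are defined almost everywhere for a Gaussian measure.)

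This leaves open how large the smaller space can be. A related question is raised in the introduction of \cite{LemII}: why $\ell_1$? Lempert leaves it without a full answer. He points out that his method needs a certain series of monomials to converge, the same series that appears in Ryan's work \cite{Ryan}, and that this happens only in $\ell_1$. One would like to know whether the convergence of monomial expansions is a requirement of the method or of the equation.

We settle these questions for symmetric subspaces of $\ell_r$, $1<r\le2$. The answer is given by the Marcinkiewicz space
\[
\mP=\Big\{z\in\ell_\infty:\ \|z\|_{\mP}=\sup_{n\ge1}\frac{z_1^*+\dots+z_n^*}{\Psi_r(n)}<\infty\Big\},
\qquad \Psi_r(n)=\log(n+1)^{1-\frac1r}.
\]
In Theorem~\ref{thm:main} we prove that, for a symmetric Banach sequence space $E\subset\ell_r$,
\[
\text{all smooth closed $(0,1)$-forms on $\ell_r$ are locally exact on $E$}
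\iff E\subset\mP .
\]
Galicer, Mansilla, Muro and Sevilla-Peris \cite{GMMS} showed that $\mP$ equals $\mon H_b(\ell_r)$, the set of points at which the monomial expansion of every entire function of bounded type on $\ell_r$ converges absolutely. So monomial convergence is exactly what the equation requires. The space $\mP$ contains $(\Psi_r(n)/(n\log(n+1)))_n$ and is strictly larger than $\ell_1$. Its inclusion in $\ell_r$ does not factor through an $\mathcal L_1$-space (Remark~\ref{rem:L1}), so the positive part does not follow from \cite{LemII,DZ} by a pull-back. On the other side, no $\ell_s$ with $1<s\le r$ lies in $\mP$. In particular the passage to a subspace cannot be avoided even for $C^\infty$ forms (compare the question in \cite[Section~6]{PS}).

The proof is given in Section~\ref{sec:main}. To solve the equation we expand a non-holomorphic function in monomials, one variable at a time. As in \cite{LemII}, each coefficient is read on the torus where its monomial is largest. The errors add up to a weighted sum of the kind studied in \cite{GMMS}, and we bound it with the key idea of that paper, the splitting of a multi-index into a tetrahedral and an even part. A new difficulty is that the expansion depends on the order of the variables, while the bound holds only for decreasing sequences. Lemma~\ref{lem:order} selects coefficients that serve for all orders at once. For the converse, the random polynomials used in \cite{GMMS} are replaced by a construction with graphs of polynomials over a finite field.

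In Section~\ref{sec:cons} we solve the equation on pseudoconvex domains and return to Raboin's setting. Theorem~\ref{thm:op} shows that the range of a compact operator on $\ell_2$ with singular numbers $\sigma_k$ is small enough if $\sum_{k\le n}\sigma_k^2=O(\log n)$, and only if $\sum_{k\le n}\sigma_k^2=O(\log^2n)$. This decides the matter for the Schatten classes, but for individual operators we have not closed the gap. We do not treat $r>2$ or forms of higher degree.

\section{Preliminaries}

Throughout, $1<r\le2$ and $1/r+1/r'=1$. We write $\|\cdot\|_r$ for the norm of $\ell_r$, $B_X$ for the open unit ball of $X$, $z^*$ for the decreasing rearrangement of $|z|$, and $\langle y,z\rangle=\sum y_kz_k$. A Banach sequence space $E$ satisfies $\ell_1\subset E\subset\ell_\infty$, and $|x|\le|y|$ with $y\in E$ implies $x\in E$ and $\|x\|_E\le\|y\|_E$. It is symmetric if $z^*\in E$ and $\|z^*\|_E=\|z\|_E$ for all $z\in E$. Inclusions between such spaces are continuous by the closed graph theorem. Since
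\begin{equation}\label{eq:coord}
z_j^*\le\|z\|_{\mP}\Psi_r(j)/j,
\end{equation}
we have $\mP\subset\ell_r$. We put $\Lambda(m,n)=\{\alpha\in\NN_0^n:|\alpha|=m\}$ and $\alpha^\alpha=\prod\alpha_i^{\alpha_i}$, with $0^0=1$. Short multi-indices are extended by zeros. The unit disc is $\DD$, and $d\lambda$ is the normalized measure on the circle $\TT$.

Smooth means $C^\infty$ in the real Fr\'echet sense, and $d^k$ is the $k$-th real derivative. A \emph{form} on an open subset of a complex Banach space is a smooth map $f$ into the space of bounded conjugate-linear functionals. For a function $u$ we have $\db u(z)\xi=\frac12\big(du(z)\xi+i\,du(z)(i\xi)\big)$. A form is \emph{closed} if its restrictions to finite dimensional affine subspaces are $\db$-closed, and \emph{exact} if it equals $\db u$ for some $u\in C^1$. A form on the whole space is of \emph{bounded type} if each $d^kf$, $k\ge0$, is bounded on bounded sets. The pull-back by an operator $T$ is $T^\sharp f(z)\xi=f(Tz)(T\xi)$. When $E\subset\ell_r$, exactness on $E$ refers to the pull-back by the inclusion and to the topology of $E$.

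We use three standard finite dimensional facts; see \cite[\S1.2, \S2.3, \S4.2]{Hor}. First, let $g$ be smooth near $\overline\DD$, with Fourier coefficients $\hat g(m)$ on $\TT$. The Cauchy--Pompeiu formula gives
\begin{gather}
\Big|g(\zeta)-\sum_{m\ge0}\hat g(m)\zeta^m\Big|\le2\sup_{\DD}|g_{\bar\zeta}|\qquad(\zeta\in\DD),\label{eq:CP}\\
\|d^kg(0)\|\le C_k\big(\|g\|_{C^0(\DD)}+\|g_{\bar\zeta}\|_{C^k(\DD)}\big).\label{eq:int}
\end{gather}
Second, on a convex open subset of $\CC^n$ every closed form is $\db$ of a smooth function. Third, for a closed form $g$ on $2\DD^2$, the usual proof of the Dolbeault--Grothendieck lemma (two Cauchy transforms with fixed cut-offs) gives a smooth $H$ on $\frac32\DD^2$ with
\begin{equation}\label{eq:DG}
\db H=g,\qquad \|H\|_{C^2(\frac32\DD^2)}\le C\|g\|_{C^3(2\DD^2)}.
\end{equation}
The letter $C$ denotes absolute constants, and subscripts show any dependence on parameters.

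A function $v$ on a balanced set has \emph{weight} $m$ if $v(\lambda z)=\lambda^mv(z)$ for $\lambda\in\TT$. For any continuous $v$, the function
\begin{equation}\label{eq:vm}
v^{[m]}(z)=\int_\TT v(\lambda z)\bar\lambda^m\,d\lambda
\end{equation}
has weight $m$. If $v$ is holomorphic, $v^{[m]}$ is the $m$-homogeneous term of its Taylor series.

\section{Solvability on symmetric subspaces of $\ell_r$}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $1<r\le2$ and let $E\subset\ell_r$ be a symmetric Banach sequence space. The following are equivalent.
\begin{enumerate}
\item[(i)] $E\subset\mP$.
\item[(ii)] Every closed form on an open set $\Omega\subset\ell_r$ is locally exact on $\Omega\cap E$.
\item[(iii)] Every closed form of bounded type on $\ell_r$ is exact on $E$.
\item[(iv)] Every closed form of bounded type on $\ell_r$ is exact on some non-empty open subset of $E$.
\end{enumerate}
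The solutions can then be chosen smooth, and in {\rm(iii)} bounded on bounded sets.
\end{theorem}

Each of (ii) and (iii) implies (iv). It remains to bound the admissible spaces from above and from below, and we give a subsection to each task.

\subsection{The upper inclusion: admissible spaces lie in $\boldsymbol{\mP}$}

We build the form from finite dimensional pieces, as in \cite{Pat}. Each piece is a sum of bumps along more almost orthogonal directions than a polynomial can follow, in the spirit of Nemirovski\u\i\ and Semenov \cite{NS}. We isolate the geometric input because it is needed again in Section~\ref{sec:cons}. In the next definition and proposition, $E$ is any Banach space continuously included in $\ell_r$ that contains the finitely supported sequences.

\begin{definition}
Let $R,s\in\NN$ and $m=\lceil(2R+4)\log s\rceil$, and suppose $1\le m<s$. An \emph{$R$-obstruction of size $s$} on a finite set $I\subset\NN$ is a finite family of vectors $x_i,y_i\in\CC^I$ and scalars $c_i$ such that
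\begin{enumerate}
\item[(O1)] $\|x_i\|_E\le1/R$ and $\|y_i\|_{r'}\le s$;
\item[(O2)] $\langle y_i,x_i\rangle=A$ for some $A\ge e$ and all $i$, and $|\langle y_i,x_j\rangle|\le1/4$ for $i\ne j$;
\item[(O3)] if $\|z\|_r\le R$, then $|\langle y_i,z\rangle|>1/4$ for at most $s$ indices $i$;
\item[(O4)] $\sum|c_i|=1$, $|c_i|\le1/(2s)$, and $\sum c_iP(x_i)=0$ for every $m$-homogeneous polynomial $P$ on $\CC^I$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:obs}
Suppose that for every $R$ there are $R$-obstructions of arbitrarily large size on sets that avoid any prescribed finite subset of $\NN$. Then some closed form of bounded type on $\ell_r$ is not exact on any non-empty open subset of $E$.
\end{proposition}

\begin{proof}
Fix a smooth $\chi:\CC\to[0,1]$ with $\chi=1$ for $|\zeta|\le1/2$ and $\chi=0$ for $|\zeta|\ge1$. Given an $R$-obstruction of size $s$, put $\psi(\zeta)=\zeta^m\chi(\zeta)$, choose $\omega_i\in\TT$ with $\omega_ic_i=|c_i|$, and define
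\[
U(z)=-s^{-2R-3}\sum_i\omega_i\,\psi(\langle y_i,z\rangle),\qquad
\Phi(v)=\sum_jc_j\,v^{[m]}(x_j).
\]
All derivatives of $U$ are bounded on $\ell_r$. The functional $\Phi$ acts on continuous functions on $\{w\in\CC^I:\|w\|_E<\delta\}$ whenever $\delta>1/R$. By (O4) it vanishes on holomorphic functions and satisfies $|\Phi(v)|\le\sup|v|$.

Let $\|z\|_r\le R$, and call $i$ good if $|\langle y_i,z\rangle|\le1/4$. The terms of $U$ with good $i$ are holomorphic near $z$, and there are at most $s$ others. The derivatives of order $k$ of $\psi_{\bar\zeta}$ are bounded by $C_km^k$. Hence, for $k\le R$,
\begin{equation}\label{eq:small}
\|d^k\db U(z)\|\le s^{-2R-3}\cdot s\cdot C_km^ks^{k+1}\le C_R/s .
\end{equation}
If $i$ is good and $\lambda\in\TT$, then $|\langle y_i,z+\lambda x_j\rangle|$ is at most $1/2$ for $j\ne i$ and greater than $1$ for $j=i$. Applying (O4) to $P=\langle y_i,\cdot\rangle^m$ we get
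\[
\Phi\big(\psi(\langle y_i,z+\cdot\,\rangle)\big)=\sum_{j\ne i}c_j\langle y_i,x_j\rangle^m=-c_iA^m .
\]
For the other indices the left-hand side has modulus at most $1$. The good indices carry at least half of $\sum|c_i|$, and $A^m\ge s^{2R+4}$. Therefore
\begin{equation}\label{eq:large}
|\Phi(U(z+\cdot))|\ge s^{-2R-3}\big(\tfrac12A^m-s\big)\ge s/2-1 .
\end{equation}

For $R=1,2,\dots$ choose obstructions on pairwise disjoint sets $I_R$, with sizes so large that $C_R/s\le2^{-R}$ and $s/2-1\ge R$. Let $U_R,\Phi_R$ be the corresponding objects. By \eqref{eq:small}, $f=\sum_R\db U_R$ is a closed form of bounded type.

Suppose that $\db v=f$ near some $z\in E$. Then this holds, with $|v|\le M$, on a ball $z+\delta B_E$. Take $R>\max\{\|z\|_r,1/\delta,M\}$. The functions $U_{R'}$ with $R'\ne R$ are constant on $z+\CC^{I_R}$, so $(v-U_R)(z+\cdot)$ is holomorphic on $\delta B_E\cap\CC^{I_R}$. Now \eqref{eq:large} gives $R\le|\Phi_R(v(z+\cdot))|\le M$, a contradiction.
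\end{proof}

The obstructions come from the Reed--Solomon designs of Nisan and Wigderson \cite{NW}. The verification of (O3) is an $\ell_r$ version of the Johnson bound of coding theory.

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(i)} in Theorem~\ref{thm:main}]
Suppose $E\not\subset\mP$, and let $\varphi(s)=\|e_1+\dots+e_s\|_E$. Averaging the cyclic shifts of $(z_1^*,\dots,z_s^*)$ gives
\[
z_1^*+\dots+z_s^*\le\frac{s}{\varphi(s)}\|z\|_E .
\]
Thus $s/(\varphi(s)\Psi_r(s))$ is unbounded. It is also unbounded along the primes, by Bertrand's postulate and because $\varphi$ is non-decreasing with $\varphi(2s)\le2\varphi(s)$.

Fix $R$, let $s$ be a large prime and put $m=\lceil(2R+4)\log s\rceil$. Identify any set $I\subset\NN$ of $s^2$ elements with $\FF_s\times\FF_s$. The indices will be the $s^{m+1}$ polynomials $p\in\FF_s[X]$ of degree at most $m$. Let $\one_p\in\CC^I$ be the indicator of the graph of $p$, and let $p_m$ be the coefficient of $X^m$. Put
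\[
x_p=\frac{\one_p}{R\varphi(s)},\qquad
y_p=\frac{\one_p}{4R(m+1)^{1/r'}},\qquad
c_p=s^{-m-1}e^{2\pi ip_m/s}.
\]
Each graph has $s$ points, which gives (O1). Two distinct graphs share at most $m$ points. Since $\varphi(s)$ is at least a constant times $s^{1/r}$, for large $s$ and $p\ne q$ we have $\langle y_p,x_q\rangle\le m/(4\varphi(s))\le1/4$. Moreover
\[
A=\frac{s}{4R^2\varphi(s)(m+1)^{1/r'}}\ge\frac1{C_R}\,\frac{s}{\varphi(s)\Psi_r(s)},
\]
so (O2) holds for arbitrarily large primes $s$.

Let $\|z\|_r\le R$, and suppose that $|\langle y_p,z\rangle|>1/4$ for $l\ge1$ polynomials $p$. Let $h$ be the sum of their indicators. Then $lR(m+1)^{1/r'}<\langle h,|z|\rangle\le R\|h\|_{r'}$. As $r'\ge2$ and $0\le h\le l$,
\[
l^{r'}(m+1)<\|h\|_{r'}^{r'}\le l^{r'-2}\|h\|_2^2\le l^{r'-2}(ls+l^2m).
\]
Hence $l<s$, which proves (O3).

Finally, the value at $x_p$ of a monomial $z_{(a_1,b_1)}\cdots z_{(a_m,b_m)}$ depends only on $p(a_1),\dots,p(a_m)$. The bijection $p\mapsto p+(X-a_1)\cdots(X-a_m)$ preserves these values and multiplies $c_p$ by $e^{2\pi i/s}\ne1$. So $\sum_pc_pP(x_p)=0$ for each monomial $P$ of degree $m$, and (O4) follows. By Proposition~\ref{prop:obs}, (iv) fails.
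\end{proof}

\subsection{The lower inclusion: $\boldsymbol{\mP}$ is admissible}

Put
\[
Q=\{z\in\mP:\ \|z\|_r<1,\ \|z\|_{\mP}<1\}.
\]
This is an open neighbourhood of $0$ in $\mP$, invariant under the coordinate projections $\pi_n$ onto $\CC^n$. For a smooth function $v$ on $5B_{\ell_r^n}$ let
\[
[v]=\max_{0\le k\le3}\ \sup_{5B_{\ell_r^n}}\|d^k\db v\|,
\]
where the norms are those induced by $\ell_r^n$. Everything rests on the following approximation theorem. Note that it assumes no bound on $v$ itself.

\begin{theorem}\label{thm:approx}
There is $M_r\ge2$ with the following property. For all $m\ge0$, $n\ge1$ and every smooth $v$ of weight $m$ on $5B_{\ell_r^n}$ with $[v]\le1$, there is an $m$-homogeneous polynomial $P$ such that
\[
|v(z)-P(z)|\le M_r^{m+1}\qquad\text{for all }z\in Q\cap\CC^n .
\]
\end{theorem}

We first use it to finish the proof of the main result.

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} and {\rm(i)}$\Rightarrow${\rm(iii)} in Theorem~\ref{thm:main}]
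It is enough to treat $E=\mP$. For (ii), after a translation, a dilation and a multiplication by a constant, we may suppose that $f$ is defined on $5B_{\ell_r}$ and that $\|d^kf\|\le1$ there for $k\le3$. Let $K=2M_r$. We construct a bounded smooth solution on $Q'=K^{-1}Q$.

Fix $n$ and take any smooth $v$ with $\db v=f$ on $5B_{\ell_r^n}$. The components \eqref{eq:vm} satisfy $[v^{[m]}]\le1$, so Theorem~\ref{thm:approx} provides polynomials $P_m$. For $z\in Q'\cap\CC^n$ we have
\[
|K^{-m}v^{[m]}(Kz)-P_m(z)|\le M_r2^{-m},\qquad
\Big|v(z)-\sum_{m\ge0}K^{-m}v^{[m]}(Kz)\Big|\le2 .
\]
The second inequality is \eqref{eq:CP} for $g(\zeta)=v(\zeta Kz)$ at $\zeta=1/K$. The series in it converges uniformly, because $v$ is bounded on $B_{\ell_r^n}$. Thus $\sum P_m$ converges uniformly on $Q'\cap\CC^n$, and there $u_n=v-\sum P_m$ satisfies
\[
\db u_n=f,\qquad |u_n|\le2+2M_r .
\]

Let $u(z)$, for $z\in Q'$, be the limit of $u_n(\pi_nz)$ along a free ultrafilter. Fix $z_0\in Q'$ and $k\in\NN$. Since $\pi_nz_0\to z_0$ in $\ell_r$, there is a ball $V\subset Q'$ of $\mP$, centred at $z_0$, such that $f,\dots,d^kf$ are bounded on $\pi_n(V)$ uniformly for large $n$. Apply \eqref{eq:int} on complex lines and polarize. It follows that the derivatives of $u_n\circ\pi_n$ up to order $k$ are bounded on the concentric ball of half the radius, uniformly for large $n$. Taylor's formula then passes to the limit with uniform remainders. Hence $u$ is smooth and its derivatives are the limits of those of $u_n\circ\pi_n$. In particular
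\[
\db u(z)\xi=\lim_nf(\pi_nz)(\pi_n\xi)=f(z)\xi\qquad(z\in Q',\ \xi\in\mP).
\]

If $f$ is of bounded type, every dilation is allowed. So for each $j$ there is a bounded smooth solution $u^j$ on $2^jB_E$. The difference $u^{j+1}-u^j$ is bounded and holomorphic on $2^jB_E$, and its Taylor series converges uniformly on $2^{j-1}B_E$. Subtracting polynomials successively, we arrange that $|u^{j+1}-u^j|\le2^{-j}$ on $2^{j-1}B_E$. Then $\lim_ju^j$ is a smooth solution on $E$, bounded on bounded sets.
\end{proof}

We turn to Theorem~\ref{thm:approx}. For $m=0$ it holds with $P=v(0)$, by \eqref{eq:CP} at $\zeta=0$. From now on we fix $m\ge1$, $n$, and $v$ as in the statement.

For $0\le a\le m$ let $w_a=(a/m)^{1/r}$. On smooth functions of one variable we consider the functionals
\[
L_ah=w_a^{-a}\int_\TT h(w_a\lambda)\bar\lambda^a\,d\lambda,\qquad
Dh=h_\zeta(0),\qquad \Delta=D-L_1 .
\]
Thus $L_0h=h(0)$. If $h$ is holomorphic, then $L_ah$ is its $a$-th Taylor coefficient and $\Delta h=0$. In general
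\begin{equation}\label{eq:Delta}
|\Delta h|\le2\sup_{|\zeta|\le w_1}\|dh_{\bar\zeta}(\zeta)\| .
\end{equation}
Indeed, $\phi(\rho)=\rho^{-1}\int h(\rho\lambda)\bar\lambda\,d\lambda$ satisfies $\phi(0+)=Dh$ and $\phi(w_1)=L_1h$. Writing $\partial/\partial\bar\zeta$ in polar coordinates gives
\[
\phi'(\rho)=\frac2\rho\int_\TT\big(h_{\bar\zeta}(\rho\lambda)-h_{\bar\zeta}(0)\big)\bar\lambda^2\,d\lambda,
\]
and \eqref{eq:Delta} follows because $w_1\le1$.

For $\alpha\in\NN_0^j$ with $|\alpha|\le m$, let $L_\alpha=L_{\alpha_1}\otimes\dots\otimes L_{\alpha_j}$. This is integration against a measure on a torus in the closed unit ball of $\ell_r^j$, of total variation
\[
W_\alpha=\Big(\frac{m^{|\alpha|}}{\alpha^\alpha}\Big)^{1/r}.
\]
Note that $W_\alpha\le W_{\alpha+e_k}$ if $\alpha_k=0$, and that $W_{\alpha+e_k}\le mW_\alpha$ always. For $\alpha\in\Lambda(m,n)$ let $S(\alpha)=\{j:\alpha_j=1\}$. If $j\in S(\alpha)$, we denote by $\delta_j(\alpha)$ the number obtained by applying to $v$ the functional $L_\alpha$ with its $j$-th factor replaced by $\Delta$. By \eqref{eq:Delta},
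\begin{equation}\label{eq:delta}
|\delta_j(\alpha)|\le2W_\alpha .
\end{equation}
All errors will be measured by
\[
\Sigma(z)=\sum_{j=1}^n|z_j|\,t_j(z)\sum_{\alpha\in\NN_0^j,\ |\alpha|\le m}W_\alpha|z^\alpha|,
\qquad t_j(z)=\|(z_j,\dots,z_n)\|_r .
\]
We begin by estimating this sum. The argument is the tetrahedral--even decomposition of \cite[Section~4]{GMMS}, written with generating functions.

\begin{lemma}\label{lem:sum}
If $z\in Q\cap\CC^n$ and $|z_1|\ge\dots\ge|z_n|$, then $\Sigma(z)\le C_r^m$.
\end{lemma}

\begin{proof}
Write $\alpha=\tau+2\beta$ with $\tau\in\{0,1\}^j$. Since $\alpha^\alpha\ge(\beta!)^2$,
\[
W_\alpha|z^\alpha|\le m^{|\tau|/r}|z^\tau|\cdot\Big(\frac{m^{|\beta|}|z^\beta|^r}{\beta!}\Big)^{2/r}.
\]
As $2/r\ge1$, the sum of the even factors over all $\beta$ is at most
\[
\Big(\sum_\beta\frac{m^{|\beta|}|z^\beta|^r}{\beta!}\Big)^{2/r}\le\exp\big(m\|z\|_r^r\big)^{2/r}\le e^{2m}.
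\]
Let $\varepsilon=1/(4r')$. By Young's inequality, the sum of the tetrahedral factors is
\[
\prod_{i\le j}\big(1+m^{1/r}|z_i|\big)\le\exp\big(m^{1/r}\log(j+1)^{1/r'}\big)\le C_r^mj^\varepsilon .
\]
From \eqref{eq:coord} we have $|z_j|\le C_rj^{-1+\varepsilon}$, and therefore $t_j(z)\le C_rj^{-1/r'+\varepsilon}$. The $j$-th term of $\Sigma(z)$ is thus at most $C_r^mj^{-1-1/r'+3\varepsilon}=C_r^mj^{-1-\varepsilon}$, which is summable.
\end{proof}

Each step of the expansion will involve only two variables: the coordinate being expanded, and the length of the remaining tail.

\begin{lemma}\label{lem:two}
Let $0\le l\le m$, and let $G$ be a smooth function of weight $l$ on $2\DD^2$ with $\|\db G\|_{C^3}\le1$. Then, for $|\zeta|,|\eta|\le1$,
\[
\Big|G(\zeta,\eta)-\sum_{a=0}^l\zeta^aL_aG(\cdot,\eta)-\zeta\,\Delta G(\cdot,0)\Big|\le Ce^m|\zeta|\,(|\zeta|+|\eta|).
\]
Moreover, $\Delta G(\cdot,0)=0$ unless $l=1$.
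\end{lemma}

\begin{proof}
If $l\ne1$, then both $D$ and $L_1$ vanish on functions of weight $l$. This gives the last claim.

The expression to be estimated is linear in $G$ and vanishes on $l$-homogeneous polynomials. Take $H$ as in \eqref{eq:DG} for $g=\db G$. Then $G-H^{[l]}$ is such a polynomial. Replacing $G$ by $H^{[l]}$, we may assume that $\|G\|_{C^2}\le C$ on $\frac32\DD^2$.

The function $G_{\bar\zeta}$ has weight $l+1\ne0$, so it vanishes at the origin. Integrating along the segment from $(0,\eta)$ to $(\zeta,\eta)$ gives
\[
G(\zeta,\eta)-L_0G(\cdot,\eta)=\zeta G_\zeta(0,0)+O\big(|\zeta|(|\zeta|+|\eta|)\big).
\]
If $l=0$, then $G_\zeta(0,0)=0$ and we are done. If $l\ge1$, then $w_1^{-1}\le m$ gives
\[
L_1G(\cdot,\eta)+\Delta G(\cdot,0)=G_\zeta(0,0)+L_1\big(G(\cdot,\eta)-G(\cdot,0)\big)=G_\zeta(0,0)+O(m|\eta|).
\]
The terms with $a\ge2$ contribute at most $Ce^m|\zeta|^2$, because $w_a^{-a}\le m^a/a!$.
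\end{proof}

For $\alpha\in\Lambda(m,n)$ with last non-zero entry $\alpha_j$, put $\delta(\alpha)=\delta_j(\alpha)$ if $\alpha_j=1$, and $\delta(\alpha)=0$ if $\alpha_j\ge2$.

\begin{lemma}\label{lem:exp}
For every $z\in B_{\ell_r^n}$,
\[
\Big|v(z)-\sum_{\alpha\in\Lambda(m,n)}\big(L_\alpha v+\delta(\alpha)\big)z^\alpha\Big|\le Ce^m\,\Sigma(z).
\]
\end{lemma}

\begin{proof}
For $0\le j\le n$ and $\alpha\in\NN_0^j$ with $|\alpha|\le m$, apply $L_\alpha$ to $v$ in the first $j$ variables. This gives a function $v_{j,\alpha}$ of $(z_{j+1},\dots,z_n)$ on the ball of radius $4$. It has weight $m-|\alpha|$, and $\|d^k\db v_{j,\alpha}\|\le W_\alpha$ for $k\le3$. Let
\[
F_j=\sum_{\alpha\in\NN_0^j,\ |\alpha|\le m}z^\alpha\,v_{j,\alpha}(z_{j+1},\dots,z_n).
\]
Then $F_0=v(z)$. A constant of non-zero weight vanishes, so $F_n=\sum_{|\alpha|=m}(L_\alpha v)z^\alpha$.

Fix $j\ge1$ and write $(z_{j+1},\dots,z_n)=\eta\xi$, where $\eta$ is the $\ell_r$ norm of this vector and $\|\xi\|_r\le1$. (For $j=n$ we take $\eta=0$ and omit $\xi$.) For $\alpha\in\NN_0^{j-1}$ with $|\alpha|\le m$, the function $G_\alpha(\zeta,\omega)=v_{j-1,\alpha}(\zeta,\omega\xi)$ has weight $m-|\alpha|$ on $2\DD^2$, and $\|\db G_\alpha\|_{C^3}\le CW_\alpha$. By definition,
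\[
F_{j-1}-F_j=\sum_{\alpha\in\NN_0^{j-1},\ |\alpha|\le m}z^\alpha\Big(G_\alpha(z_j,\eta)-\sum_{a=0}^{m-|\alpha|}z_j^aL_aG_\alpha(\cdot,\eta)\Big).
\]
The number $\Delta G_\alpha(\cdot,0)$ equals $\delta(\alpha+e_j)$ if $|\alpha|=m-1$, and is zero otherwise. Since $|z_j|+\eta\le2t_j(z)$, Lemma~\ref{lem:two} yields
\[
\Big|F_{j-1}-F_j-\sum_{\alpha\in\Lambda(m-1,j-1)}\delta(\alpha+e_j)z^\alpha z_j\Big|
\le Ce^m|z_j|\,t_j(z)\sum_{\alpha\in\NN_0^{j-1},\ |\alpha|\le m}W_\alpha|z^\alpha| .
\]
Summing over $j$ completes the proof.
\end{proof}

Lemmas~\ref{lem:sum} and~\ref{lem:exp} prove Theorem~\ref{thm:approx} for decreasing $z$. We cannot simply rearrange a general $z$, because this changes which entry of $\alpha$ comes last, and so changes the polynomial. Nor can we drop the corrections $\delta(\alpha)$. For $m=1$ and $v=\sum z_j|z_j|^2$, doing so would give the polynomial $\sum z_j$, which is not bounded on $Q\cap\CC^n$ uniformly in $n$.

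The next lemma replaces the competing corrections $\delta_j(\alpha)$ by a single number. Its conclusion is modelled on the inequality of Bayart, Defant and Schl\"uters for the coefficients of a bounded polynomial \cite[Lemma~3.5]{BDS}.

\begin{lemma}\label{lem:order}
There are numbers $b_\alpha$, $\alpha\in\Lambda(m,n)$, such that $|b_\alpha|\le2W_\alpha$ and, for every $\beta\in\Lambda(m-1,n)$,
\[
\Big(\sum_{j:\ \beta_j=0}\big|b_{\beta+e_j}-\delta_j(\beta+e_j)\big|^{r'}\Big)^{1/r'}\le4(m-1)W_\beta .
\]
\end{lemma}

\begin{proof}
For distinct $i,j\in S(\alpha)$, let $\gamma_{ij}(\alpha)$ be obtained by applying to $v$ the functional $L_\alpha$ with its $i$-th factor replaced by $\Delta$ and its $j$-th factor replaced by $D$. Put
\[
\theta_j(\alpha)=\sum_{i\in S(\alpha)\setminus\{j\}}|\gamma_{ij}(\alpha)| .
\]
Since $L_1=D-\Delta$, we have $L_1\otimes\Delta-\Delta\otimes L_1=D\otimes\Delta-\Delta\otimes D$. In other words $\delta_j-\delta_i=\gamma_{ji}-\gamma_{ij}$, so
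\[
|\delta_i(\alpha)-\delta_j(\alpha)|\le\theta_i(\alpha)+\theta_j(\alpha).
\]
If $S(\alpha)$ is empty, let $b_\alpha=0$. Otherwise let $b_\alpha=\delta_i(\alpha)$ for an index $i\in S(\alpha)$ that minimizes $\theta_i(\alpha)$. Then $|b_\alpha|\le2W_\alpha$ by \eqref{eq:delta}, and
\begin{equation}\label{eq:select}
|b_\alpha-\delta_j(\alpha)|\le2\theta_j(\alpha)\qquad\text{for all }j\in S(\alpha).
\end{equation}

Now fix $\beta\in\Lambda(m-1,n)$ and $i\in S(\beta)$. Let $\xi$ be supported on $\{j:\beta_j=0\}$, with $\|\xi\|_r\le1$. The sum $\sum_j\xi_j\gamma_{ij}(\beta+e_j)$ is obtained by applying $L_\beta$, with its $i$-th factor replaced by $\Delta$, to the function $\sum_j\xi_j\,\partial v/\partial z_j$. By \eqref{eq:Delta} and $\|d^2\db v\|\le1$, its modulus is at most $2W_\beta$. By duality,
\[
\Big(\sum_{j:\ \beta_j=0}|\gamma_{ij}(\beta+e_j)|^{r'}\Big)^{1/r'}\le2W_\beta .
\]
If $\beta_j=0$, then $S(\beta+e_j)\setminus\{j\}=S(\beta)$, a set of at most $m-1$ elements. The result follows from \eqref{eq:select} and the triangle inequality.
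\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
With $b_\alpha$ from Lemma~\ref{lem:order}, define
\[
P(z)=\sum_{\alpha\in\Lambda(m,n)}(L_\alpha v+b_\alpha)z^\alpha .
\]
Let $z\in Q\cap\CC^n$. The numbers $L_\alpha v$ and $\delta_j(\alpha)$, and the two properties of $(b_\alpha)$, make no reference to the order of the variables. We may therefore keep $P$ and relabel the variables so that $|z|$ is decreasing. We take $\delta(\alpha)$ and $\Sigma(z)$ with respect to the new order, and claim that
\begin{equation}\label{eq:claim}
\sum_{\alpha\in\Lambda(m,n)}|b_\alpha-\delta(\alpha)|\,|z^\alpha|\le6m^2\,\Sigma(z).
\end{equation}
For $m=1$ the left-hand side is zero by Lemma~\ref{lem:order}, so let $m\ge2$.

If the last non-zero entry of $\alpha$ is $1$, then $\alpha=\kappa+e_k+e_j$ with $\kappa\in\Lambda(m-2,k)$ and $j>k$. For fixed $k$ and $\kappa$, H\"older's inequality and Lemma~\ref{lem:order} bound the sum over $j$ by
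\[
4mW_{\kappa+e_k}|z^\kappa|\,|z_k|\,t_k(z)\le4m^2W_\kappa|z^\kappa|\,|z_k|\,t_k(z).
\]
Otherwise $\alpha=\kappa+2e_k$ with $\kappa\in\Lambda(m-2,k)$. Then $\delta(\alpha)=0$ and
\[
|b_\alpha z^\alpha|\le2m^2W_\kappa|z^\kappa|\,|z_k|^2\le2m^2W_\kappa|z^\kappa|\,|z_k|\,t_k(z).
\]
Summing over $k$ and $\kappa$ gives \eqref{eq:claim}. Together with Lemmas~\ref{lem:exp} and~\ref{lem:sum}, this shows that
\[
|v(z)-P(z)|\le(Ce^m+6m^2)\,\Sigma(z)\le M_r^{m+1}
\]
for a constant $M_r$ that depends only on $r$.
\end{proof}

\section{Some consequences}\label{sec:cons}

\subsection{Pseudoconvex domains}

Lempert \cite{LemIII} proved that $H^1(\Omega,\mathcal O)=0$ for every pseudoconvex open subset $\Omega$ of a Banach space with a countable unconditional basis. This turns our local solutions into global ones, with no growth condition on the form.

\begin{corollary}\label{cor:psc}
Let $Y$ be a Banach space with a countable unconditional basis, and let $T:Y\to\ell_r$ be a bounded operator with range in $\mP$. If $f$ is a closed form on a pseudoconvex open set $\Omega\subset\ell_r$, then $T^\sharp f=\db u$ for some smooth $u$ on $T^{-1}(\Omega)$. This applies, in particular, to the inclusion of the closed span of the unit vectors in $\mP$.
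\end{corollary}

\begin{proof}
By the closed graph theorem, $T$ is bounded into $\mP$. Theorem~\ref{thm:main} gives smooth solutions $u_i$ on the members of an open cover of $T^{-1}(\Omega)$. This set is pseudoconvex, so the holomorphic cocycle $u_i-u_j$ can be written as $h_i-h_j$ with $h_i$ holomorphic. The functions $u_i-h_i$ patch together.
\end{proof}

\subsection{Compact operators on Hilbert space}

For a non-increasing sequence $\sigma\ge0$, let $D_\sigma z=(\sigma_kz_k)_k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:diag}
\sum_{k\le n}(D_\sigma z)_k^*\le\Big(\sum_{k\le n}\sigma_k^2\Big)^{1/2}\|z\|_2 .
\end{equation}

\begin{theorem}\label{thm:op}
Let $T$ be a compact operator on $\ell_2$ with singular numbers $\sigma_1\ge\sigma_2\ge\cdots$.
\begin{enumerate}
\item[(a)] If $\sum_{k\le n}\sigma_k^2=O(\log n)$, then for every closed form $f$ on a pseudoconvex open set $\Omega\subset\ell_2$ the form $T^\sharp f$ is exact on $T^{-1}(\Omega)$.
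\item[(b)] If $\sum_{k\le n}\sigma_k^2$ is not $O(\log^2n)$, then there is a closed form $f$ of bounded type on $\ell_2$ such that $T^\sharp f$ is not exact on any non-empty open set.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $T=VD_\sigma W$ with contractions $V,W$. In case (a), \eqref{eq:diag} shows that $D_\sigma W$ has range in $m_{\Psi_2}$. We apply Corollary~\ref{cor:psc} to this operator and to the form $V^\sharp f$ on $V^{-1}(\Omega)$.

In case (b) all $\sigma_k$ are positive, and we can take $V$ and $W^*$ to be isometries. If $f_0$ works for $D_\sigma$, then $f=(V^*)^\sharp f_0$ works for $T$. Indeed, a solution near $x$ could be composed with $y\mapsto x+W^*(y-Wx)$. So we may assume $T=D_\sigma$ and, after scaling, $\sigma_1\le1$. Let $E=T(\ell_2)$, with the norm that makes $T$ an isometry. We check the hypothesis of Proposition~\ref{prop:obs}.

Fix $R$ and $n_0$. For large $s$ put
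\begin{gather*}
I=\{n_0+1,\dots,s\},\qquad S=\Big(\sum_{k\in I}\sigma_k^2\Big)^{1/2},\qquad m=\lceil(2R+4)\log s\rceil,\\
N=2s(s+1)^m,\qquad t=4\sqrt{\log N}.
\end{gather*}
Choose $\varepsilon_1,\dots,\varepsilon_N\in\{-1,1\}^I$ independently and uniformly, and let
\[
x_i=\Big(\frac{\varepsilon_{i,k}\,\sigma_k^2}{RS}\Big)_{k\in I},\qquad y_i=\frac{\varepsilon_i}{4R(t+1)} .
\]
Condition (O1) holds. Since $t\le C_R\log s$, the number $A=S/(4R^2(t+1))$ is at least $e$ for arbitrarily large $s$.

For $\|w\|_2\le1$, Hoeffding's inequality gives $\mathbb P(|\langle\varepsilon_i,w\rangle|>t)\le4e^{-t^2/2}=4N^{-8}$. As $\|x_j\|_2\le1$, the second part of (O2) fails with probability at most $4N^{-6}$. The Euclidean unit ball of $\CC^I$ has an $s^{-1/2}$-net of at most $(9s)^s$ points. The probability that some point $w$ of the net satisfies $|\langle\varepsilon_i,w\rangle|>t$ for $s$ or more indices is at most $(9s)^s(4N^{-7})^s$. These two probabilities add up to less than $1$, so we can avoid both events. Moving to a nearest point of the net changes each $\langle\varepsilon_i,w\rangle$ by at most $1$, and (O3) follows.

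Finally, split the indices into $2s$ groups of $(s+1)^m$ elements. This number exceeds the dimension of the space of $m$-homogeneous polynomials on $\CC^I$. So each group carries a non-trivial relation $\sum c_iP(x_i)=0$, which we normalize to have $\sum|c_i|=1/(2s)$. Together these relations give (O4).
\end{proof}

Thus, for $\sigma_k=k^{-a}$, the equation can always be solved on the range of $T$ if and only if $a\ge1/2$. Raboin's conclusion holds for all operators of the weak Hilbert--Schmidt class $S_{2,\infty}$, and it holds for all operators of $S_p$ if and only if $p\le2$. We do not know which power of the logarithm, if any, characterizes the individual operators.

\begin{remark}\label{rem:L1}
The inclusion $\mP\to\ell_r$ does not factor through an $\mathcal L_1$-space. If it did, the inclusion $\mP\to\ell_2$ would be absolutely summing, by Grothendieck's theorem. Choose a non-increasing $\sigma\notin\ell_2$ with $\sum_{k\le n}\sigma_k^2\le\Psi_r(n)^2$ for all $n$. By \eqref{eq:diag}, $D_\sigma:\ell_2\to\ell_2$ factors through this inclusion. It would then be absolutely summing, hence Hilbert--Schmidt (see \cite{DJT} for both facts), which is false. For the same reason, factorization through $\mathcal L_1$-spaces can give Theorem~\ref{thm:op}(a) only when $\sum\sigma_k^2<\infty$.
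\end{remark}

\end{document}
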